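\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ass}[Thm]{Assumption}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\pvd}{\operatorname{pvd}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ol}{\overline}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\ca}{\mathcal A}
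\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\cm}{\mathcal M}
\newcommand{\cp}{\mathcal P}
\newcommand{\cs}{\mathcal S}
\newcommand{\ct}{\mathcal T}
\newcommand{\cv}{\mathcal V}
\newcommand{\cw}{\mathcal W}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{Higgs categories without finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higgs categories were introduced by Wu as models for cluster algebras with non-invertible coefficients. They arise from left $(n+1)$-Calabi--Yau morphisms $B\to A$ for which $H^0(A)$ is finite-dimensional. Later work replaced this condition by weaker finiteness conditions.

In this paper, we remove it altogether. We construct an $n$-Calabi--Yau Higgs category with an $n$-cluster-tilting object in general, and we determine when it is Frobenius with the expected projective-injective objects. The cluster-tilting part needs only a silting subcategory and two Serre classes in duality. We prove that every algebraic extriangulated category with split idempotents and an $n$-cluster-tilting subcategory comes from such data. As an application, the Higgs category of any ice quiver with non-degenerate potential categorifies the corresponding cluster algebra.
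\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The additive categorification of Fomin--Zelevinsky's cluster algebras \cite{FZ} looks for Calabi--Yau categories with cluster-tilting objects. The first ones were the cluster categories of acyclic quivers \cite{BMRRT}. Amiot \cite{Am} and Guo \cite{Guo} obtained many more as Verdier quotients of perfect derived categories of Calabi--Yau dg algebras.

To account for frozen variables, Wu \cite{Wu} made this construction relative. He starts from a morphism $f\colon B\to A$ of dg algebras over an algebraically closed field, possibly non-unital, such that
\begin{itemize}
\item[1)] both dg algebras are smooth,
\item[2)] $H^i(A)=0$ for $i>0$,
\item[3)] $f$ carries a left $(n+1)$-Calabi--Yau structure,
\item[4)] $\dim H^0(A)<\infty$.
\end{itemize}
Put $e=f(1_B)$ and $\cp=\add(eA)$, and let $\ol A$ be the homotopy cofiber of $f$. The relative cluster category $\cc_n(A,B)$ is the quotient of $\per A$ by the dg modules whose total cohomology is finite-dimensional and annihilated by $e$. By \cite[Theorem 1.1]{Wu}, it has an extension closed subcategory $\ch$, the Higgs category, with three properties: $\ch$ is Frobenius with projective-injective objects $\cp$, the subcategory $\add A$ is $n$-cluster-tilting in $\ch$, and $\ch/[\cp]$ is the Amiot--Guo cluster category $\cc_n(\ol A)$.

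The problem of dropping condition 4) is raised in the introduction of \cite{Wu}. Keller--Wu \cite{KW} studied it for complete relative Ginzburg algebras, where $n=2$, building on Plamondon's work \cite{Pl} in the case $e=0$. They assume that $\cp$ is functorially finite in $\add A$, and their main theorems require $H^0(\ol A)$ to be finite-dimensional. In the Calabi--Yau quadruples of \cite{Wu2}, the ambient category is Krull--Schmidt, $\cp$ is functorially finite in the silting subcategory, and the quotient by $\thick\cp$ is Hom-finite. The graded theory of Fan--Wu \cite{FW} also assumes functorial finiteness. This is a real restriction: for principal coefficients it forces Jacobi-finiteness (Remark~\ref{rem:principal}).

Our first aim is to solve the problem with no substitute for condition 4). We define $\ch\subseteq\cc_n(A,B)$ as the subcategory of the perfect dg modules $X$ such that
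\[
H^i(X)\ \text{ and }\ \Ext^i_A(X,A)\ \text{ are finite-dimensional and annihilated by $e$, for all $i>0$.}
\]
The same definition with $e=0$ gives $\ch(\ol A)\subseteq\cc_n(\ol A)$.

\begin{Thm}[Theorems~\ref{thm:main} and \ref{thm:frob}]\label{intro:main}
Suppose that $f\colon B\to A$ satisfies $1)$--$3)$.
\begin{itemize}
\item[a)] The subcategory $\ch$ is closed under extensions and direct summands, and $\add A$ is $n$-cluster-tilting in it. It is the largest subcategory of $\cc_n(A,B)$ with these properties, and $\End_\ch(A)=H^0(A)$.
\item[b)] For $X,Y\in\ch$ and $0<i<n$, the space $\Ext^i(X,Y)$ is finite-dimensional and bifunctorially isomorphic to $D\Ext^{n-i}(Y,X)$.
\item[c)] The objects of $\cp$ are projective-injective, and $\ch/[\cp]\to\ch(\ol A)$ is an equivalence of extriangulated categories up to direct summands. It is an equivalence if $H^0(A)$ is semiperfect.
\item[d)] The category $\ch$ is Frobenius with projective-injective objects $\cp$ if and only if $H^0(A)/(e)$ is finite-dimensional, if and only if $\ch(\ol A)=\cc_n(\ol A)$.
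\end{itemize}
\end{Thm}

Under condition 4), our $\ch$ is Wu's category and we recover his theorem. Parts a) and d) show that the result is sharp: when $H^0(A)/(e)$ is infinite-dimensional, no other choice of subcategory restores the Frobenius part of his statement.

We now describe the contents of the paper. Section~\ref{s:prelim} collects facts on silting and cluster-tilting subcategories. In Section~\ref{s:triples}, we introduce \emph{$n$-Higgs triples} $(\ct,\cm,\cw)$. Here $\cm$ is a silting subcategory of a triangulated category $\ct$, and the objects of $\cw$ put a Serre class of right $\cm$-modules in duality with a Serre class of left $\cm$-modules. There is no ground field, and no Krull--Schmidt, Calabi--Yau or approximation hypothesis. The main point is to describe the Higgs category by a self-dual cohomological condition, for which closure under extensions is easy, and to reach the fundamental domain by two truncations. Section~\ref{s:reduction} treats frozen objects, and Theorem~\ref{intro:main} is deduced in Section~\ref{s:CY}. In Section~\ref{s:converse}, we prove that the axioms of a Higgs triple are also necessary.

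\begin{Thm}[Theorems~\ref{thm:higgs} and \ref{thm:converse}]\label{intro:general}
\leavevmode
\begin{itemize}
\item[a)] For each $n$-Higgs triple $(\ct,\cm,\cw)$, the Higgs category is closed under extensions and direct summands in $\ct/\thick\cw$, and $\cm$ is $n$-cluster-tilting in it.
\item[b)] Let $\ce$ be a subcategory of an algebraic triangulated category, closed under extensions and direct summands, and let $\cm$ be $n$-cluster-tilting in $\ce$. Then $\ce$ is equivalent, as an extriangulated category, to the Higgs category of an $n$-Higgs triple $(\ct,\cm,\cw)$.
\end{itemize}
\end{Thm}

The closest earlier result is Tomonaga's cluster Morita theorem \cite[Theorems A and B]{To}, which concerns the case where $\ce$ is triangulated. Like him, we use the connective truncation of the dg category of $\cm$; see \cite{Ta} for a precursor. Kvamme \cite{Kv} realized $n$-exact categories as $n$-cluster-tilting subcategories of uniquely determined exact categories. In the setting of exact dg categories, Chen \cite{Ch} proved an Auslander--Iyama correspondence under a covariant finiteness hypothesis on the injectives, and Mochizuki--Nakaoka \cite{MN} showed that $n$-cluster-tilting subcategories are $n$-exact dg categories. In Theorem~\ref{intro:general}, the category $\ce$ need not be triangulated or exact, and it need not have enough projectives or injectives. Our axioms are modelled on Enomoto's description of exact structures by Serre subcategories \cite{En}, which corresponds to $n=1$ and $\ct=\mathcal K^b(\cm)$.

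In Section~\ref{s:quivers}, we compare the Higgs category of an ice quiver with potential with Plamondon's category. Combined with \cite{Pl,CKLP}, this removes Jacobi-finiteness from the Keller--Wu bijection \cite[Theorem 1.2]{KW}.

\begin{Thm}[Theorem~\ref{thm:cluster}]
Let $(Q,F)$ be a finite ice quiver without loops or $2$-cycles, and let $W$ be a non-degenerate potential on $Q$ over $\mathbb C$. The Higgs category of $(Q,F,W)$ has a cluster character which maps the isomorphism classes of reachable indecomposable objects bijectively to the cluster variables of $(Q,F)$, including the frozen ones.
\end{Thm}

\section*{Notation and conventions}

We fix an integer $n\ge1$. Subcategories are full and closed under isomorphisms. Apart from categories of all modules and their derived categories, our categories are essentially small. In a triangulated category, $\Si$ is the suspension and $\Ext^i(X,Y)=\Hom(X,\Si^iY)$. The cocone of a morphism is the desuspension of its cone. The class $\mathcal X*\mathcal Y$ consists of the objects $Z$ with a triangle $X\to Z\to Y\to\Si X$, where $X\in\mathcal X$ and $Y\in\mathcal Y$; we often omit the last arrow of a triangle. A Verdier quotient of $\ct$ has the same objects as $\ct$. We write $[\cp]$ for the ideal of morphisms factoring through an object of $\cp$. When there is a ground field, $D$ is the duality over it.

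\section{Preliminaries}\label{s:prelim}

\subsection{Silting subcategories}

Let $\ct$ be a triangulated category and $\cm=\add\cm$ a \emph{silting} subcategory, i.e.\ $\Ext^{>0}(\cm,\cm)=0$ and $\thick\cm=\ct$. An object $X$ gives right, respectively left, $\cm$-modules
\[
H^iX=\Ext^i(?,X)|_\cm,\qquad K^iX=\Ext^i(X,?)|_\cm .
\]
For $a\le b$, put $\cm^{[a,b]}=\Si^a\cm*\Si^{a+1}\cm*\cdots*\Si^b\cm$. The subcategory $\cm$ is the co-heart of a bounded co-t-structure \cite[Proposition 2.8]{IY}. Thus every object lies in some $\cm^{[a,b]}$, and
\begin{equation}\label{eq:window}
\cm^{[a,b]}=\{X\mid H^iX=0\text{ for }i>-a,\quad K^iX=0\text{ for }i>b\}.
\end{equation}

\begin{Lem}\label{lem:top}
Suppose that $H^{>0}X=0$. Then $H^0X$ is finitely presented. If $H^{<0}Y=0$, the map $\Hom(X,Y)\to\Hom(H^0X,H^0Y)$ is bijective.
\end{Lem}

\begin{proof}
By \eqref{eq:window}, there are triangles $X_1\to M_0\to X$ and $X_2\to M_1\to X_1$ with $M_j\in\cm$ and $H^{>0}X_j=0$. They give a presentation $H^0M_1\to H^0M_0\to H^0X\to0$. Since $\Hom(\Si X_j,Y)=0$, they also show that $\Hom(X,Y)$ is the kernel of $\Hom(M_0,Y)\to\Hom(M_1,Y)$.
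\end{proof}

\subsection{Serre classes}

A \emph{Serre class} is a non-empty class $\cv$ of finitely presented modules which is closed under extensions, finitely generated submodules, and quotients by finitely generated submodules. It is then closed under direct summands. We do not assume that $\cm$ is coherent.

\begin{Lem}\label{lem:serre}
Let $N\to V_1\to V\to V_2\to V_3$ be exact, with $N$ finitely generated and $V_1,V_2,V_3\in\cv$. Then $V\in\cv$.
\end{Lem}

\begin{proof}
The image of $V_2\to V_3$ lies in $\cv$, so it is finitely presented. Hence the kernel is finitely generated and lies in $\cv$. The module $V$ is an extension of this kernel by $\coker(N\to V_1)\in\cv$.
\end{proof}

\subsection{Cluster-tilting subcategories}\label{ss:ct}

Let $\cd$ be a triangulated category and $\ce$ a subcategory closed under extensions and direct summands. Then $\ce$ is extriangulated \cite[Remark 2.18]{NP}. Its \emph{conflations} are the triangles $X\to Y\to Z$ with terms in $\ce$; the first map is an \emph{inflation} and the second a \emph{deflation}. Deflations are closed under composition. If $u\colon X\to Y$ and $g\colon Y\to Z$ are morphisms of $\ce$ and $gu$ is a deflation, then so is $g$. Indeed, the octahedral axiom gives a triangle
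$\operatorname{cocone}(gu)\to\operatorname{cocone}(g)\oplus X\to Y$.
The dual statements hold for inflations.

\begin{Def}
A subcategory $\cm=\add\cm$ of $\ce$ is \emph{$n$-cluster-tilting} if
\begin{itemize}
\item[(1)] each object of $\ce$ has a right $\cm$-approximation which is a deflation and a left $\cm$-approximation which is an inflation;
\item[(2)] an object $X\in\ce$ lies in $\cm$ if and only if $\Ext^i_\cd(X,\cm)=0$ for $0<i<n$, if and only if $\Ext^i_\cd(\cm,X)=0$ for $0<i<n$.
\end{itemize}
\end{Def}

If $\ce$ is Frobenius and (2) holds, then (1) just says that $\cm$ is functorially finite.

Let $\cm$ be $n$-cluster-tilting and $X_0\in\ce$. Right approximations give conflations
\begin{equation}\label{eq:res}
X_{j+1}\to M_j\to X_j,\qquad j\ge0 .
\end{equation}
By induction, $\Ext^i(\cm,X_j)=0$ for $0<i\le j\le n-1$, so that $X_{n-1}\in\cm$. Together with the dual argument, this shows that
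\begin{equation}\label{eq:sandwich}
\ce\subseteq(\cm*\cdots*\Si^{n-1}\cm)\cap(\Si^{1-n}\cm*\cdots*\cm).
\end{equation}

\section{Relative cluster categories of Higgs triples}\label{s:triples}

\begin{Def}
An \emph{$n$-Higgs triple} $(\ct,\cm,\cw)$ consists of a triangulated category $\ct$, a silting subcategory $\cm$ and a subcategory $\cw\subseteq\ct$ such that
\begin{itemize}
\item[(H1)] for $W\in\cw$, we have $H^iW=0$ if $i\ne0$ and $K^iW=0$ if $i\ne n+1$;
\item[(H2)] the essential images $\cv=H^0(\cw)$ and $\cv'=K^{n+1}(\cw)$ are Serre classes.
\end{itemize}
Its \emph{relative cluster category} is $\cc=\ct/\cs$, where $\cs=\thick\cw$.
\end{Def}

The notion is self-dual: $(\ct^{op},\cm^{op},(\Si^{-n-1}\cw)^{op})$ is an $n$-Higgs triple in which the roles of $(H^i,\cv)$ and $(K^i,\cv')$ are exchanged. We fix an $n$-Higgs triple in this section and the next.

\subsection{Truncations}

In general $\cm$ does not give a t-structure on $\ct$, but the following truncations exist.

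\begin{Lem}\label{lem:trunc}
\leavevmode
\begin{itemize}
\item[a)] Let $m\in\mathbb Z$ and suppose that $H^iX\in\cv$ for all $i>m$. There is a triangle $X'\to X\to S$ such that $H^{>m}X'=0$ and $S$ is an iterated extension of objects of the $\Si^{-i}\cw$ with $i>m$ and $H^iX\ne0$. In particular, $H^{\le m}S=0$, and $H^mX$ is finitely presented.
\item[b)] Dually, suppose that $K^iX\in\cv'$ for all $i>m$. There is a triangle $S\to X\to X'$ such that $K^{>m}X'=0$ and $S$ is an iterated extension of objects of the $\Si^{i-n-1}\cw$ with $i>m$. The module $K^mX$ is finitely presented.
\item[c)] An object $S$ lies in $\cs$ if and only if all $H^iS$ lie in $\cv$ and almost all vanish. It is then an iterated extension of objects of the $\Si^{-i}\cw$ with $H^iS\ne0$.
\end{itemize}
\end{Lem}

\begin{proof}
a) If $H^{>m}X=0$, take $X'=X$. Otherwise, let $t>m$ be maximal with $H^tX\ne0$. By Lemma~\ref{lem:top}, there is a morphism $X\to\Si^{-t}W$ with $W\in\cw$ which is invertible on $H^t$. Its cocone $Y$ satisfies $H^iY\cong H^iX$ for $i<t$ and $H^{\ge t}Y=0$. Induction on $t$ and the octahedral axiom give the triangle. Then $H^mX\cong H^mX'$ is finitely presented by Lemma~\ref{lem:top}. Part b) is dual.

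c) By Lemma~\ref{lem:serre}, the objects with the stated property form a thick subcategory containing $\cw$. Conversely, let $S$ have the property, and apply a) to it with $m$ so small that $H^{\le m}S=0$. The first term of the triangle has no cohomology, so it is zero.
\end{proof}

\begin{Lem}\label{lem:hom}
If $H^{>0}X=0$ and $K^{\ge n}Y=0$, then $\Hom_\ct(X,Y)\to\Hom_\cc(X,Y)$ is bijective.
\end{Lem}

\begin{proof}
The target is the filtered colimit of the groups $\Hom_\ct(X',Y)$ over the morphisms $s\colon X'\to X$ whose cone $S$ lies in $\cs$. By Lemma~\ref{lem:trunc}, there is a triangle $S'\to S\to S''$ in $\cs$ with $H^{>0}S'=0$ and $H^{\le0}S''=0$. As $\Hom(X,S'')=0$, the morphism $X\to S$ factors through $S'$. So the morphisms $s$ with $H^{>0}S=0$ are cofinal.

For such an $s$, the object $S$ is an iterated extension of objects of the $\Si^i\cw$ with $i\ge0$. By (H1), we have $\Hom(\Si^i\cw,\Si^j\cm)=0$ for $i\ge-1$ and $j\le n-1$. Hence $\Hom(S,Y)=0=\Hom(\Si^{-1}S,Y)$, and $s$ induces a bijection $\Hom_\ct(X,Y)\to\Hom_\ct(X',Y)$.
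\end{proof}

\subsection{Relative fundamental domain and Higgs category}

Consider the subcategories
\[
\cg^+=\{X\mid H^iX\in\cv\text{ for all }i>0\},\qquad
\cg^-=\{X\mid K^iX\in\cv'\text{ for all }i>0\}
\]
of $\ct$, and put $\cg=\cg^+\cap\cg^-$.

\begin{Lem}\label{lem:G}
The classes $\cg^+$ and $\cg^-$ contain $\cm$ and $\cs$. They are closed under isomorphisms, extensions and direct summands, both in $\ct$ and in $\cc$. Moreover, $\Si\cg^+\subseteq\cg^+$ and $\Si^{-1}\cg^-\subseteq\cg^-$.
\end{Lem}

\begin{proof}
By duality, we only treat $\cg^+$. It contains $\cm$ and $\cs$, and it is closed under $\Si$ and direct summands in $\ct$. Let $X\to Y\to Z$ be a triangle of $\ct$ with $X,Z\in\cg^+$. For $i>0$, consider the exact sequence
\[
H^{i-1}Z\to H^iX\to H^iY\to H^iZ\to H^{i+1}X .
\]
Its first term is finitely generated, even for $i=1$, by Lemma~\ref{lem:trunc}~a). So $Y\in\cg^+$ by Lemma~\ref{lem:serre}.

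An isomorphism of $\cc$ is a fraction of two morphisms with cones in $\cs$. Hence $\cg^+$ is closed under isomorphisms in $\cc$. The other claims follow, since triangles and direct sums of $\cc$ come from $\ct$ up to isomorphism.
\end{proof}

\begin{Def}
The \emph{Higgs category} $\ch$ is the subcategory of $\cc$ formed by the objects of $\cg$. The \emph{relative fundamental domain} is the subcategory $\cf=\cg\cap\cm^{[0,n-1]}$ of $\ct$.
\end{Def}

\begin{Thm}\label{thm:higgs}
\leavevmode
\begin{itemize}
\item[a)] The subcategory $\ch$ is closed under extensions and direct summands in $\cc$, and the quotient functor induces an equivalence $\cf\iso\ch$.
\item[b)] A morphism $g$ of $\cf$ is a deflation in $\ch$ if and only if $\coker H^0(g)\in\cv$.
\item[c)] The subcategory $\cm$ is $n$-cluster-tilting in $\ch$.
\item[d)] If $\ce\subseteq\cc$ is closed under extensions and direct summands and $\cm$ is $n$-cluster-tilting in $\ce$, then $\ce\subseteq\ch$.
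\end{itemize}
\end{Thm}

\begin{proof}
a) Lemma~\ref{lem:G} gives the closure properties and Lemma~\ref{lem:hom} gives full faithfulness. Let $X\in\cg$. By Lemma~\ref{lem:trunc}~a), it is isomorphic in $\cc$ to an object $X'$ with $H^{>0}X'=0$, and $X'\in\cg$ by Lemma~\ref{lem:G}. Lemma~\ref{lem:trunc}~b) with $m=n-1$ yields a triangle
\[
S\to X'\to Y\to\Si S
\]
in which $K^{\ge n}Y=0$ and $\Si S$ is an iterated extension of objects of the $\Si^j\cw$ with $j\ge0$. Thus $H^{>0}Y=0$. So $Y$ lies in $\cf$ and is isomorphic to $X$ in $\cc$.

b) The cocone $Z$ of $g$ lies in $\cg^-$ by Lemma~\ref{lem:G}. We have $H^1Z=\coker H^0(g)$ and $H^{>1}Z=0$.

c) Let $X\in\cf$. As $H^0X$ is finitely generated, some morphism $M\to X$ with $M\in\cm$ is surjective on $H^0$. It is a right approximation in $\ch$ by a), and a deflation by b). By Lemma~\ref{lem:hom}, we have $\Ext^i_\cc(X,?)|_\cm=K^iX$ for $i<n$. By \eqref{eq:window}, these modules vanish for $0<i<n$ if and only if $X\in\cm$. The remaining conditions follow by duality, because the definition of $\ch$ is self-dual.

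d) By \eqref{eq:sandwich} and Lemma~\ref{lem:G}, the objects of $\ce$ lie in $\cg^+\cap\cg^-$.
\end{proof}

The higher extension groups above are computed in $\cc$. The next proposition says that they form an effaceable $\delta$-functor on $\ch$, so that they are intrinsic to its extriangulated structure.

\begin{Prop}
For $X,Y\in\ch$, $i>0$ and $\delta\in\Ext^i_\cc(X,Y)$, there is a deflation $g$ with target $X$ such that $\delta g=0$.
\end{Prop}

\begin{proof}
By Theorem~\ref{thm:higgs}, we may assume that $X\in\cm$ and $Y\in\cf$. Write $\delta=s^{-1}u$, where $u\colon X\to Y'$ and $s\colon\Si^iY\to Y'$ has cone $S\in\cs$. Then $H^0Y'\cong H^0S$ lies in $\cv$, and so does the image of $H^0(u)$. This image is finitely presented, so the kernel of $H^0(u)$ is the image of $H^0(g)$ for some $g\colon M\to X$ in $\cm$. We have $ug=0$, and $g$ is a deflation by Theorem~\ref{thm:higgs}~b).
\end{proof}

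\begin{Ex}
Let $R$ be a regular local ring of dimension $n+1$ with punctured spectrum $U$. Take $\ct=\per R$ and $\cm=\add R$, and let $\cw$ consist of the modules of finite length. Then $\cc=\cd^b(\operatorname{coh}U)$, and $\ch$ is the category of vector bundles on $U$. Theorem~\ref{thm:higgs}~c) specializes to Horrocks' criterion \cite{Ho}: a bundle $E$ with $H^i(U,E)=0$ for $0<i<n$ is trivial.
\end{Ex}

\section{Silting reduction and frozen subcategories}\label{s:reduction}

\subsection{The Frobenius property}

We call a subcategory $\cp=\add\cp$ of $\cm$ \emph{frozen} if all modules in $\cv$ and $\cv'$ vanish on $\cp$. We fix such a subcategory. Then $\thick\cp$ is left and right orthogonal to $\cs$, so morphisms from or to its objects are the same in $\ct$ and in $\cc$. Therefore
\begin{equation}\label{eq:projinj}
\Ext^{>0}_\cc(\cp,\ch)=0=\Ext^{>0}_\cc(\ch,\cp).
\end{equation}
In particular, the objects of $\cp$ are projective-injective in $\ch$.

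\begin{Prop}\label{prop:frob}
An object $M\in\cm$ is the target of a deflation with source in $\cp$ if and only if $(\cm/[\cp])(?,M)\in\cv$. The category $\ch$ is Frobenius with projective-injective objects $\cp$ if and only if $(\cm/[\cp])(?,M)\in\cv$ and $(\cm/[\cp])(M,?)\in\cv'$ for all $M\in\cm$.
\end{Prop}

\begin{proof}
Let $g\colon P\to M$ be a deflation with $P\in\cp$. Then $\coker H^0(g)$ lies in $\cv$. It thus vanishes on $\cp$ and equals $(\cm/[\cp])(?,M)$. Conversely, if the latter module lies in $\cv$, it is finitely presented. So $[\cp](?,M)$ is generated by a single morphism $P\to M$, which is a deflation by Theorem~\ref{thm:higgs}~b).

Every object of $\ch$ receives a deflation from $\cm$. So the condition on right modules holds for all $M$ if and only if every object receives a deflation from $\cp$. In that case, each projective object lies in $\add\cp=\cp$. The argument for injectives is dual.
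\end{proof}

\subsection{Reduction of the Higgs category}

The following lemma is essentially \cite[Lemma 3.4]{IY}. We give the proof because we need one-sided hypotheses and have no approximations.

\begin{Lem}\label{lem:IY}
Let $\cd$ be a triangulated category and $\cp=\add\cp$ a subcategory with $\Ext^{>0}(\cp,\cp)=0$. Let $\rho\colon\cd\to\cd/\thick\cp$ be the quotient functor. If $\Ext^{>0}(X,\cp)=0=\Ext^{>0}(\cp,Y)$, then
\[
\Hom(X,Y)/[\cp]\iso\Hom(\rho X,\rho Y),\qquad \Ext^i(X,Y)\iso\Ext^i(\rho X,\rho Y)\quad(i>0).
\]
\end{Lem}

\begin{proof}
Each $Q\in\thick\cp$ lies in $\cp^{[-l,0]}*\cp^{[1,l]}$ for some $l\ge1$. So every morphism $X\to Q$ factors through an object $Q'\in\cp^{[-l,0]}$.

Consider a fraction $s^{-1}u$, given by $u\colon X\to Y'$ and a triangle $Y\xrightarrow{s}Y'\xrightarrow{q}Q$. Write $qu=ab$ with $b\colon X\to Q'$. Since $\Hom(Q',\Si Y)=0$, we have $a=qc$ for some $c$. Then $u-cb=sv$ for some $v\colon X\to Y$, and $\rho(v)=s^{-1}u$.

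If $\rho(v)=0$, then $v$ factors through some $Q'\in\cp^{[-l,-1]}*\cp$. As $\Hom(\cp^{[-l,-1]},Y)=0$, it factors through $\cp$. This proves the first isomorphism. For the second, replace $Y$ by $\Si^iY$.
\end{proof}

Let $\rho\colon\ct\to\ol\ct=\ct/\thick\cp$ be the quotient functor. Put $\ol\cm=\add\rho(\cm)$, and let $\ol\cw$ be the essential image of $\cw$.

\begin{Thm}\label{thm:reduction}
The triple $(\ol\ct,\ol\cm,\ol\cw)$ is an $n$-Higgs triple. If $\ol\ch$ is its Higgs category, then $\rho$ induces an equivalence $\ch/[\cp]\iso\ol\ch$ and bijections on $\Ext^i$ for all $i>0$.
\end{Thm}

As this equivalence comes from a triangle functor, it is an equivalence of extriangulated categories.

\begin{proof}
\emph{Step 1: The axioms.}
By Lemma~\ref{lem:IY}, $\ol\cm$ is silting and $\cm/[\cp]\to\ol\cm$ is an equivalence up to direct summands. So $\ol\cm$-modules are the same as $\cm$-modules vanishing on $\cp$. By orthogonality, $H^i(\rho W)=H^iW$ and $K^i(\rho W)=K^iW$ for $W\in\cw$ and all $i$. Thus (H1) and (H2) hold, with the same classes $\cv$ and $\cv'$.

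\emph{Step 2: Morphisms and extensions.}
For $X\in\cg$ and $i>0$, Lemma~\ref{lem:IY} gives $H^i(\rho X)=H^iX$ and $K^i(\rho X)=K^iX$. So $\rho$ takes $\ch$ to $\ol\ch$. The relative cluster category of the new triple is $\ct/\thick(\cp\cup\cw)=\cc/\thick\cp$. By \eqref{eq:projinj}, we may apply Lemma~\ref{lem:IY} in $\cc$ to any two objects of $\ch$. This proves everything but density.

\emph{Step 3: If $H^{>0}(\rho X)=0$, we can arrange $H^{>0}X=0$ without changing $\rho X$.}
Suppose that $t>0$ is maximal with $H^tX\ne0$. By Lemma~\ref{lem:IY}, each morphism from $\cm$ to $\Si^tX$ factors through $\cp$. Since $H^tX$ is finitely generated, some morphism $\Si^{-t}P\to X$ with $P\in\cp$ is surjective on $H^t$. Its cone has no cohomology in degrees $\ge t$. Replace $X$ by this cone and repeat.

\emph{Step 4: Density.}
Let $\rho X$ lie in the fundamental domain of $\ol\ct$. By Step~3, we may assume that $H^{>0}X=0$. Suppose that $t>0$ is maximal with $\Ext^t(X,\cp)\ne0$. Lemma~\ref{lem:IY}, applied to $\Si^{-t}X$, gives $K^iX\cong K^i(\rho X)\in\cv'$ for $i>t$. It also gives an exact sequence
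\[
0\to N\to K^tX\to K^t(\rho X)\to0,
\]
where $N$ consists of the morphisms factoring through $\Si^t\cp$. The middle term is finitely generated by Lemma~\ref{lem:trunc}~b). The last term lies in $\cv'$, so it is finitely presented. Hence $N$ is finitely generated, say by $u\colon X\to\Si^tP$ with $P\in\cp$. Form the triangle
\[
\Si^{t-1}P\to X'\to X\xrightarrow{u}\Si^tP .
\]
Every morphism from $X$ to $\Si^t\cp$ factors through $u$, so $\Ext^{\ge t}(X',\cp)=0$. Since $t\ge1$, we still have $H^{>0}X'=0$, and $\rho X'\cong\rho X$.

After finitely many such replacements, we have $\Ext^{>0}(X,\cp)=0$. Then $K^iX\cong K^i(\rho X)\in\cv'$ for all $i>0$, and so $X\in\cg$.
\end{proof}

\section{The case of a relative Calabi--Yau duality}\label{s:CY}

Let $A$ be a dg algebra over a field $k$ with $H^{>0}A=0$, and let $e$ be a closed idempotent of degree $0$. Put $\La=H^0(A)$ and $\ol\La=\La/(e)$. Let $\pvd_eA$ be the subcategory of the derived category formed by the dg modules whose total cohomology is finite-dimensional and annihilated by $e$.

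\begin{Ass}\label{ass}
We have $\pvd_eA\subseteq\per A$, and there are bifunctorial isomorphisms
\[
D\Hom(S,X)\cong\Hom(X,\Si^{n+1}S),\qquad S\in\pvd_eA,\ X\in\per A .
\]
\end{Ass}

This holds with $e=f(1_B)$ when $f\colon B\to A$ satisfies 1)--3). The inclusion follows from smoothness \cite[Lemma 4.1]{Ke}. The duality is \cite[Corollary 3.13]{Wu}, which does not involve condition 4). We keep Assumption~\ref{ass} throughout this section. Note that the spaces occurring in it are finite-dimensional.

Put $\ct=\per A$ and $\cm=\add A$, so that $\cm$-modules are $\La$-modules. Let $\cw$ consist of the finite-dimensional $\ol\La$-modules, viewed in the heart of the standard t-structure. For $W\in\cw$, the duality gives $K^iW\cong DH^{n+1-i}W$. So (H1) holds, and $\cv$ and $\cv'$ are the classes of all finite-dimensional right and left $\ol\La$-modules. These are finitely presented over $\La$ by Lemma~\ref{lem:top} and its dual. Hence $(\ct,\cm,\cw)$ is an $n$-Higgs triple with $\cs=\pvd_eA$, and $\cp=\add(eA)$ is frozen.

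The resulting category $\ch$ is the one defined in the introduction. Under 1)--4), $\per A$ is Hom-finite \cite[Proposition 2.5]{KY}. Then $\cf$ is Wu's relative fundamental domain and $\ch$ is his Higgs category.

\subsection{The Calabi--Yau property}

The pairing below and the idea for proving its non-degeneracy are due to Amiot \cite[Section 1]{Am}. Plamondon \cite{Pl} used them in a Hom-infinite setting with $n=2$.

\begin{Prop}\label{prop:CY}
For $X,Y\in\ch$ and $0<i<n$, the space $\Ext^i_\cc(X,Y)$ is finite-dimensional, and there is a bifunctorial isomorphism $\Ext^i_\cc(X,Y)\iso D\Ext^{n-i}_\cc(Y,X)$.
\end{Prop}

\begin{proof}
\emph{Step 1: Finiteness.}
For $X\in\cg$, choose a triangle $S\xrightarrow{p}X\to X'$ with $S\in\cs$ and $K^{>0}X'=0$. If $H^{>0}Y=0$, then $\Ext_\ct^{>0}(X',Y)=0$ by \eqref{eq:window}. So we get injections
\begin{equation}\label{eq:cover}
p^*\colon\Ext^j_\ct(X,Y)\hookrightarrow\Ext^j_\ct(S,Y),\qquad j>0 .
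\end{equation}
By Lemma~\ref{lem:trunc}~a), it follows that $\Ext^j_\ct(X,Y)$ is finite-dimensional for all $X,Y\in\cg$ and $j>0$. Any two objects of $\ch$ have representatives with $H^{>0}X=0$ and $K^{>0}Y=0$. For these, $\Ext^i_\cc(X,Y)=\Ext^i_\ct(X,Y)$ by Lemma~\ref{lem:hom}.

\emph{Step 2: The pairing.}
Let $\beta\colon\Hom(S,Z)\times\Hom(Z,\Si^{n+1}S)\to k$ be the perfect pairing of Assumption~\ref{ass}. Let $X,Z\in\ct$. An element $g\in\Hom_\cc(Z,\Si^nX)$ is a fraction $(\Si^ns)^{-1}g'$, where
\[
S\xrightarrow{p}X\xrightarrow{s}X'\xrightarrow{q}\Si S
\]
is a triangle with $S\in\cs$ and $g'\colon Z\to\Si^nX'$. For $u\in\Hom_\ct(X,Z)$, put
\[
\gamma(u)(g)=\beta\bigl(up,(\Si^nq)g'\bigr).
\]
An expansion of the fraction extends to a morphism of such triangles. So this value depends only on $g$, by the bifunctoriality of $\beta$. For the same reason, $\gamma$ is natural in $X,Z\in\ct$. Its target inverts the morphisms with cone in $\cs$, so it extends to a natural map
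\[
\gamma\colon\Hom_\cc(X,Z)\to D\Hom_\cc(Z,\Si^nX).
\]

\emph{Step 3: The map $\gamma$ is injective for $Z=\Si^iY$ with $X,Y\in\ch$.}
Take an element of its kernel. Using a right fraction and Lemma~\ref{lem:trunc}~a), we may assume that $H^{>0}X=0=H^{>0}Y$ and that the element comes from a morphism $u\colon X\to Z$ of $\ct$.

By \eqref{eq:cover} with $X$ and $Y$ exchanged, $\Hom_\ct(Z,\Si^{n+1}X)$ embeds into $\Hom_\ct(S_1,\Si^{n+1}X)$ via a morphism $S_1\to Z$ with $S_1\in\cs$. As $\beta$ is perfect, each non-zero morphism $S_1\to\Si^{n+1}X$ has a non-zero composition with some morphism $\Si^{n+1}X\to\Si^{n+1}S_1$. By finite-dimensionality, there is thus a morphism $h\colon X\to S'$ with $S'\in\cs$ such that $\Hom_\ct(Z,\Si^{n+1}h)$ is injective.

Let $p\colon S\to X$ be as in Step~1. Since $\gamma(u)=0$, the form $\beta(up,?)$ vanishes on the image of $\Hom_\ct(Z,\Si^nq)$. This image equals
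\[
\ker\Hom_\ct(Z,\Si^{n+1}p)=\ker\Hom_\ct(Z,\Si^{n+1}(hp)).
\]
By duality, $up=vhp$ for some $v\colon S'\to Z$. Now \eqref{eq:cover} gives $u=vh$, which vanishes in $\cc$.

Exchanging $(X,i)$ with $(Y,n-i)$ and comparing dimensions, we see that $\gamma$ is bijective.
\end{proof}

\subsection{Relation with generalized cluster categories}

Let $\ol A$ be the dg quotient of $A$ by $e$; for $e=f(1_B)$, it is the homotopy cofiber of $f$. We use the following standard facts, which need no finiteness assumption (see \cite[Section 2]{KY} and \cite[Section 4.1]{Wu}). We have $H^{>0}\ol A=0$ and $H^0\ol A=\ol\La$. Induction identifies $\ol\ct$ with a triangulated subcategory of $\per\ol A$ whose closure under direct summands is $\per\ol A$. It also identifies $\pvd_eA$ with $\pvd\ol A$.

Since $\thick\cp$ and $\cs$ are orthogonal, the duality of Assumption~\ref{ass} passes to $\ol\ct$, and then to direct summands. So $(\ol A,0)$ satisfies Assumption~\ref{ass}. We denote its fundamental domain by $\cf(\ol A)$ and its Higgs category by $\ch(\ol A)\subseteq\cc_n(\ol A)=\per\ol A/\pvd\ol A$.

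\begin{Thm}\label{thm:main}
Under Assumption~\ref{ass}, statements {\rm a)} and {\rm b)} of Theorem~\ref{intro:main} hold for $\ch\subseteq\cc=\per A/\pvd_eA$, and the objects of $\cp$ are projective-injective. The functor
\[
\ch/[\cp]\to\ch(\ol A)
\]
is fully faithful and bijective on $\Ext^i$ for $i>0$. For each $X\in\ch(\ol A)$, there is $Q\in\add\ol A$ such that $X\oplus Q$ lies in its essential image. It is an equivalence if $K_0(\proj\La)\to K_0(\proj\ol\La)$ is surjective, in particular if $\La$ is semiperfect.
\end{Thm}

\begin{proof}
The first sentence follows from Theorem~\ref{thm:higgs}, Proposition~\ref{prop:CY} and \eqref{eq:projinj}. As $\ol\ct$ contains $\pvd\ol A$, the functor $\ol\ct/\pvd\ol A\to\cc_n(\ol A)$ is fully faithful. By \eqref{eq:window}, the fundamental domain of $\ol\ct$ is $\cf(\ol A)\cap\ol\ct$. In view of Theorem~\ref{thm:reduction}, it remains to see which objects lie in $\ol\ct$.

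By Thomason's theorem \cite[Theorem 2.1]{Th}, an object of $\per\ol A$ lies in $\ol\ct$ if and only if its class in $K_0(\per\ol A)$ comes from $K_0(\per A)$. The group $K_0(\per\ol A)$ is generated by $\add\ol A\simeq\proj\ol\La$, which gives the last claim. In general, write $[X]=[Q_1]-[Q_2]$ with $Q_j\in\add\ol A$, and choose $Q_1'$ such that $Q_1\oplus Q_1'$ is free. Then $X\oplus Q_1'\oplus Q_2$ lies in $\ol\ct$.
\end{proof}

\begin{Thm}\label{thm:frob}
Under Assumption~\ref{ass}, the following are equivalent.
\begin{itemize}
\item[(i)] The algebra $\ol\La$ is finite-dimensional.
\item[(ii)] The category $\ch$ is Frobenius with projective-injective objects $\cp$.
\item[(iii)] Some subcategory of $\cc$, closed under extensions and direct summands, is Frobenius with projective-injective objects $\cp$ and has $\add A$ as an $n$-cluster-tilting subcategory.
\item[(iv)] We have $\ch(\ol A)=\cc_n(\ol A)$.
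\item[(v)] The subcategory $\add\ol A$ is $n$-cluster-tilting in $\cc_n(\ol A)$.
\end{itemize}
In this case, $\ch/[\cp]\to\cc_n(\ol A)$ is a triangle equivalence up to direct summands, and
\[
\ch=\{X\in\cc\mid\Ext_\cc^{>0}(\cp,X)=0=\Ext_\cc^{>0}(X,\cp)\}.
\]
\end{Thm}

\begin{proof}
Proposition~\ref{prop:frob} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. A subcategory as in (iii) is contained in $\ch$ by Theorem~\ref{thm:higgs}~d). So $A$ receives a deflation from $\cp$ in $\ch$, and (i) follows from Proposition~\ref{prop:frob}.

Assume (i). Then (ii) holds for the pair $(\ol A,0)$, which means that $\ch(\ol A)$ is stable under $\Si^{\pm1}$. So it is a thick subcategory containing $\ol A$, and (iv) holds. Conversely, (iv) implies that $\ol\La=H^1(\Si^{-1}\ol A)$ is finite-dimensional. The equivalence of (iv) and (v) follows from Theorem~\ref{thm:higgs}~c) and d).

Assume these conditions. The functor $\cc\to\cc_n(\ol A)$ takes conflations to triangles and kills $\cp$, so it induces a triangle functor on the stable category; Theorem~\ref{thm:main} applies to this functor. One inclusion in the last formula is \eqref{eq:projinj}. Let $X$ belong to the right hand side. By Lemma~\ref{lem:IY}, we have $H^iX=H^i(\rho X)$ and $K^iX=K^i(\rho X)$ for $i>0$. These are finite-dimensional $\ol\La$-modules by (iv), so $X\in\ch$.
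\end{proof}

The implication (i)$\Rightarrow$(v) is the theorem of Amiot and Guo. The last formula is the description of $\ch$ which appears in \cite{Wu,KW,Wu2}.

\section{From cluster-tilting subcategories to Higgs triples}\label{s:converse}

Let $\cd=H^0(\cd_{dg})$, where $\cd_{dg}$ is a pretriangulated dg category over a commutative ring. Let $\ce\subseteq\cd$ be closed under extensions and direct summands, and let $\cm$ be $n$-cluster-tilting in $\ce$. For example, $\ce$ may be $\cd$ itself, or an idempotent complete exact category inside its bounded derived category.

Let $\ca$ be the dg category with the objects of $\cm$ and the morphism complexes $\tau_{\le0}\cd_{dg}(M,M')$. Let $\ct$ be its triangulated hull. Then $\cm$ is a silting subcategory of $\ct$, and $\ca\to\cd_{dg}$ induces a triangle functor $\Phi\colon\ct\to\cd$ which is the identity on $\cm$.

The \emph{defect} of a morphism $g$ of $\ce$ is the cokernel of $\Hom(?,g)|_\cm$. Let $\cv$ be the class of defects of deflations. Dually, let $\cv'$ be the class of cokernels of the maps $\Hom(u,?)|_\cm$, where $u$ is an inflation.

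\begin{Lem}\label{lem:defect}
The class $\cv$ is a Serre class, and each of its modules is the defect of a deflation between objects of $\cm$. A morphism of $\ce$ whose defect lies in $\cv$ is a deflation. The dual statements hold for $\cv'$.
\end{Lem}

\begin{proof}
The defect of a deflation with cocone $X$ is a finitely generated submodule of $\Ext^1(?,X)|_\cm$. Conversely, for $X\in\ce$, any such submodule is generated by one element $\delta\colon N\to\Si X$ with $N\in\cm$. Take the corresponding conflation $X\to Y\to N$ and a right $\cm$-approximation $M\to Y$ which is a deflation. The composite $b_\delta\colon M\to N$ is a deflation with $\delta b_\delta=0$, and its defect is the given submodule. So the modules of $\cv$ have the stated presentations, and $\cv$ is closed under finitely generated submodules.

Let $g\colon M\to N$ be a deflation between objects of $\cm$. A quotient of its defect by a finitely generated submodule is the defect of some $(g\ \ h)\colon M\oplus M'\to N$. This is a deflation by Section~\ref{ss:ct}. An extension of the defects of two such deflations $g_1,g_2$ is the defect of a morphism
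\[
\begin{pmatrix}g_1&h\\0&g_2\end{pmatrix}=
\begin{pmatrix}1&0\\0&g_2\end{pmatrix}
\begin{pmatrix}1&h\\0&1\end{pmatrix}
\begin{pmatrix}g_1&0\\0&1\end{pmatrix},
\]
which is a composition of deflations. Hence $\cv$ is a Serre class.

Finally, let $g\colon Y\to Z$ have defect $V\in\cv$, and embed $V$ into some $\Ext^1(?,X)|_\cm$. Choose a deflation $a\colon N\to Z$ with $N\in\cm$, and let $\delta\in\Ext^1(N,X)$ be its class. Then the deflation $ab_\delta$ has class zero in $V$, so it factors through $g$. Therefore $g$ is a deflation.
\end{proof}

\begin{Thm}\label{thm:converse}
Let $\cw$ consist of the objects $W\in\ct$ which satisfy {\rm(H1)} and
\[
H^0W\in\cv,\qquad K^{n+1}W\in\cv',\qquad\Phi W=0 .
\]
Then $(\ct,\cm,\cw)$ is an $n$-Higgs triple with Serre classes $\cv$ and $\cv'$, and $\Phi$ induces an equivalence of extriangulated categories $\ch\iso\ce$.
\end{Thm}

\begin{proof}
\emph{Step 1: Lifting $\ce$ to $\ct$.}
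Since $\Ext^i_\cd(\cm,\cm)=0$ for $0<i<n$, the cone of $\ca(M,M')\to\cd_{dg}(M,M')$ has cohomology only in degrees $\ge n$. For $X\in\cm^{[a,b]}$ and $Y\in\cm^{[c,d]}$, the analogous cone therefore has cohomology only in degrees $\ge n-(d-a)$. Thus the map
\begin{equation}\label{eq:compare}
\Hom_\ct(X,Y)\to\Hom_\cd(\Phi X,\Phi Y)
\end{equation}
is bijective if $d-a<n$ and injective if $d-a=n$.

In particular, $\Phi$ is fully faithful on $\cm^{[0,n-1]}$. By descending induction on $j\le n-1$, the object $X_j$ of \eqref{eq:res} lies in the essential image of $\cm^{[0,n-1-j]}$. So $\Phi$ restricts to an equivalence
\[
\cf_0=\{X\in\cm^{[0,n-1]}\mid\Phi X\in\ce\}\iso\ce .
\]

\emph{Step 2: We have $K^iX\in\cv'$ for $X\in\cf_0$ and $i>0$.}
Choose a triangle $X_1\to M\to X$ such that $M\to\Phi X$ is a right $\cm$-approximation and a deflation. Then $H^{>0}X_1=0$ and $K^iX_1\cong K^{i+1}X$ for $i>0$, so $X_1\in\cf_0$. The module $K^1X$ is the cokernel of $K^0M\to K^0X_1$, which lies in $\cv'$. The claim follows by induction on $i$.

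\emph{Step 3: The axioms.}
Let $V$ be the defect of a deflation $g\colon M\to N$ between objects of $\cm$. Lift the corresponding inflation to a morphism $X\to M$ of $\cf_0$, and let $Z\in\cm^{[0,n]}$ be its cone. There is an isomorphism $\Phi Z\to N$ whose composition with $M\to\Phi Z$ is $g$. By \eqref{eq:compare}, it comes from a morphism $Z\to N$. The cone $W$ of this morphism lies in $\cm^{[0,n+1]}$ and satisfies $\Phi W=0$.

The injectivity of \eqref{eq:compare} gives $H^iW=0$ for $i<0$ and $K^iW=0$ for $i\le n$. Together with \eqref{eq:window}, this proves (H1). As $H^0M\to H^0Z$ is surjective, we have $H^0W\cong V$. Moreover, $K^{n+1}W\cong K^nZ$. This module is the cokernel of $K^0M\to K^0X$ if $n=1$, and it is $K^{n-1}X$ if $n>1$. In both cases it lies in $\cv'$. So $W\in\cw$, and $H^0(\cw)=\cv$.

Dually, $K^{n+1}(\cw)=\cv'$. By Lemma~\ref{lem:defect}, we have an $n$-Higgs triple. The functor $\Phi$ factors through its relative cluster category.

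\emph{Step 4: We have $\cf=\cf_0$.}
Step~2 gives $\cf_0\subseteq\cf$. Let $X\in\cf\cap\cm^{[0,b]}$ with $b\le n-1$. We show that $\Phi X\in\ce$ by induction on $b$, the case $b=0$ being clear. Take a triangle $X_1\xrightarrow{u}M\to X$ with $M\in\cm$ and $X_1\in\cm^{[0,b-1]}$. Since $K^iX_1\cong K^{i+1}X$ for $i>0$, the object $X_1$ lies in $\cf$, hence in $\cf_0$. The cokernel of $K^0(u)$ is $K^1X\in\cv'$. So $\Phi u$ is an inflation by Lemma~\ref{lem:defect}, and its cone $\Phi X$ lies in $\ce$.

\emph{Step 5: Extensions.}
By Theorem~\ref{thm:higgs}~a) and Steps 1 and 4, $\Phi\colon\ch\to\ce$ is an equivalence. It preserves conflations. It is injective on $\Ext^1$, because a conflation whose image splits is itself split. Consider a conflation
\[
\Phi X\to\Phi Y\xrightarrow{\Phi g}\Phi Z\xrightarrow{\delta}\Si\Phi X
\]
of $\ce$, with $X,Y,Z\in\cf$. By Theorem~\ref{thm:higgs}~b), $g$ is a deflation in $\ch$. Let $X'$ be its cocone and $\varepsilon\colon Z\to\Si X'$ the connecting morphism. Comparing the two triangles on $\Phi g$, we find an isomorphism $h\colon X'\to X$ of $\ch$ with $\delta=\Phi((\Si h)\varepsilon)$. So $\Phi$ is bijective on $\Ext^1$.
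\end{proof}

\begin{Rem}
If we start from a Higgs triple, Theorem~\ref{thm:higgs}~b) shows that its Serre class $\cv$ is the class of defects of deflations of $\ch$. So $\cv$ is determined by the pair $(\ch,\cm)$. By Proposition~\ref{prop:frob} with $\cp=0$, we have $\ch=\cc$ if and only if $\cv$ and $\cv'$ contain all finitely presented modules. This is the situation of \cite{To}.
\end{Rem}

\section{Higgs categories for arbitrary ice quivers with potential}\label{s:quivers}

Let $k=\mathbb C$. Let $(Q,F,W)$ be an ice quiver with potential: $Q$ is a finite quiver, $F$ is a subquiver, called frozen, and $W$ is a potential on $Q$. Add to $Q$ a reversed arrow $a^*$ of degree $-1$ for each unfrozen arrow $a$, and a loop $t_i$ of degree $-2$ at each unfrozen vertex $i$. The \emph{complete relative Ginzburg algebra} $\Ga$ is the completed path algebra of this graded quiver, with
\[
da=0,\qquad da^*=\partial_aW,\qquad dt_i=e_i\Bigl(\sum_{a\notin F}[a,a^*]\Bigr)e_i .
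\]
Let $e$ be the sum of the frozen vertex idempotents. By \cite[Section 2.3]{KW}, $\pvd_e\Ga$ is generated by the simple modules $S_i$ at the unfrozen vertices, and the duality of Assumption~\ref{ass} holds with $n=2$. These simple modules are perfect, as recalled in the proof of Proposition~\ref{prop:unfreeze} below. The algebra $\La=H^0\Ga$ is semiperfect. So Theorem~\ref{thm:main} gives a $2$-Calabi--Yau Higgs category $\ch$ with cluster-tilting object $\Ga$, and an equivalence $\ch/[\cp]\iso\ch(\ol\Ga)$.

\begin{Rem}\label{rem:principal}
Start from a quiver with potential $(\ol Q,W)$, and add a frozen vertex $i'$ and an arrow $i'\to i$ for each vertex $i$. This is the case of principal coefficients. Here $e\La e$ is a finite product of copies of $k$, while $\La e$ contains a copy of the Jacobian algebra of $(\ol Q,W)$. If $\cp$ is functorially finite in $\add\Ga$, then $\La e$ is finitely generated over $e\La e$, so $(\ol Q,W)$ is Jacobi-finite. For obstructions to Jacobi-finiteness, see \cite{CT}.
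\end{Rem}

\subsection{Relation with Plamondon's category}

Let $\Ga'$ be the complete Ginzburg algebra of $(Q,\emptyset,W)$. We write $\La'$, $\cc'$, $\cg'$, $\cf'$ and $\ch'$ for the data attached to $(\Ga',0)$. Plamondon's category \cite[Definition 3.9]{Pl} consists of the objects
\[
X\in(\add\Ga'*\Si\add\Ga')\cap(\Si^{-1}\add\Ga'*\add\Ga')
\]
of $\cc'$ such that $\Ext^1(\Ga',X)$ is finite-dimensional. It equals $\ch'$. Indeed, it contains $\ch'$ by \eqref{eq:sandwich} and Proposition~\ref{prop:CY}. Conversely, by Lemma~\ref{lem:hom}, each of its objects has a representative $X\in(\add\Ga')^{[-1,0]}$, and $H^1X=\Ext^1_{\cc'}(\Ga',X)$. So $X\in\cg'$.

The dg algebra $\Ga$ is a subalgebra of $\Ga'$. Let $L\colon\per\Ga\to\per\Ga'$ be the induction functor.

\begin{Prop}\label{prop:unfreeze}
The functor $L$ induces a full functor $\ch\to\ch'$ which reflects isomorphisms, preserves conflations and is bijective on $\Ext^1$. It induces a bijection from the isomorphism classes of $\ch$ to those of the objects $X'\in\ch'$ with $\Ext^1(X',e\Ga')=0$.
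\end{Prop}

\begin{proof}
\emph{Step 1: The subcategory $\cs=\pvd_e\Ga$.}
Let $i$ be unfrozen. The kernel of $e_i\Ga\to S_i$ is the graded module $\bigoplus\alpha\Ga$, where $\alpha$ runs through the graded arrows ending at $i$. Filtering by the degree of $\alpha$ shows that it is a finite iterated extension of shifted summands of $\Ga$. The same arrows occur for $\Ga'$, since the arrows incident with $i$ are unfrozen. Hence $LS_i\cong S_i$, and the unit $S\to LS$ is invertible for all $S\in\cs$.

For $X,Y\in\per\Ga$, let $c(X,Y)$ be the cone of $\RHom_\Ga(X,Y)\to\RHom_{\Ga'}(LX,LY)$. By adjunction, it is acyclic if $Y\in\cs$. The same holds for left modules. The duality $\RHom_\Ga(?,\Ga)$ commutes with induction and takes $\cs$ to its analogue for left modules. So $c(X,Y)$ is also acyclic if $X\in\cs$.

\emph{Step 2: Morphisms and extensions.}
By Lemma~\ref{lem:trunc} and Step~1, $L$ takes $\cg$ to $\cg'$ and $\cf$ to $\cf'$. It induces a triangle functor $\cc\to\cc'$. Let $X,Y\in\cg$. Without changing $c(X,Y)$, we can truncate so that $K^{>0}X=0$ and $H^{>0}Y=0$. The complex $c(\Ga,\Ga)\cong\Ga'/\Ga$ is concentrated in negative degrees. By \eqref{eq:window}, so is the cohomology of $c(X,Y)$.

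Thus, on $\cg$, the functor $L$ is surjective on $\Hom$ and bijective on $\Ext^1$. The same then holds on $\ch$ by Lemma~\ref{lem:hom}. For $\Hom$, use representatives in $\cf$. For $\Ext^1$, use representatives with $H^{>0}X=0$ and $K^{>0}Y=0$; these conditions are preserved by $L$.

Let $Z\in\per\Ga$ be non-zero, with top cohomology $H^tZ$. This module is finitely generated, and the kernel of the surjection $\La\to\La'$ lies in the radical. So $H^t(LZ)=H^tZ\otimes_\La\La'$ is non-zero by Nakayama's lemma. Hence $L$ reflects isomorphisms on $\cf\simeq\ch$. Being full, it is injective on isomorphism classes.

\emph{Step 3: The image.}
For $X\in\ch$, we have $\Ext^1(LX,e\Ga')\cong\Ext^1(X,e\Ga)=0$. Conversely, let $X'\in\cf'$ with $\Ext^1(X',e\Ga')=0$. Then $N=K^1X'$ is a finite-dimensional left $\La'$-module annihilated by $e$. The object $X'$ is the cone of a morphism $u'$ of $\add\Ga'$, and $K^0(u')$ is a projective presentation of $N$. As $\La'$ is semiperfect, $X'\cong X'_N\oplus P'$, where $X'_N$ corresponds to the minimal presentation of $N$ and $P'\in\add\Ga'=L(\add\Ga)$.

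As a $\La$-module, $N$ lies in $\cv'$. So it has a projective presentation $K^0(u)$ with $u$ in $\add\Ga$, and the cone $X$ of $u$ lies in $\cf$. Since $K^1(LX)=\La'\otimes_\La N=N$, we have $LX\cong X'_N\oplus LP$ for some $P\in\add\Ga$. By Step~2, the split monomorphism $LP\to LX$ lifts to a split monomorphism $P\to X$. Its cone is sent to $X'_N$. Thus $X'_N$ and $X'$ lie in the essential image.
\end{proof}

\subsection{Cluster characters}

Assume that $Q$ has no loops or $2$-cycles and that $W$ is non-degenerate on $Q$. Such potentials always exist over $\mathbb C$ \cite{DWZ}. A \emph{cluster character} is a map $\chi$ from isomorphism classes of objects to $\mathbb Z[x_i^{\pm1}\mid i\in Q_0]$ such that $\chi(X\oplus Y)=\chi(X)\chi(Y)$, and
\[
\chi(X)\chi(Y)=\chi(E)+\chi(E')
\]
whenever $\dim\Ext^1(X,Y)=1$ and $Y\to E\to X$ and $X\to E'\to Y$ are non-split conflations. The \emph{mutation} of $T=\bigoplus_{j\in Q_0}T_j$ at $i$ replaces $T_i$ by the cone of its minimal left $\add(T/T_i)$-approximation.

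We use the following results of Plamondon \cite[Section 3.3, Theorems 3.12 and 4.1]{Pl} and Cerulli Irelli--Keller--Labardini-Fragoso--Plamondon \cite[Corollary 3.5]{CKLP}. All iterated mutations of $\Ga'$ exist and are rigid objects of $\ch'$. There is a cluster character $CC$ on $\ch'$ with $CC(e_i\Ga')=x_i$ which commutes with mutation. It maps the isomorphism classes of indecomposable summands of these objects bijectively to the cluster variables of $Q$. The device of recovering coefficients by mutating only at unfrozen vertices is also taken from these papers.

\begin{Thm}\label{thm:cluster}
All iterated mutations of $\Ga$ at unfrozen vertices exist in $\ch$. Call their direct summands reachable. Then $CC\circ L$ is a cluster character on $\ch$. It maps the isomorphism classes of reachable indecomposable objects bijectively to the cluster variables of $(Q,F)$, including the frozen ones, and it commutes with mutation.
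\end{Thm}

\begin{proof}
The map $CC\circ L$ is a cluster character because $L$ is additive, preserves conflations and is bijective on $\Ext^1$.

Let $T'$ be obtained from $\Ga'$ by mutations at unfrozen vertices. It is rigid and has $e\Ga'$ as a summand. By Proposition~\ref{prop:unfreeze}, $T'_j\cong LT_j$ for an object $T_j\in\ch$ which is unique up to isomorphism. Each $T_j$ is indecomposable, and $T=\bigoplus T_j$ is rigid.

Let $i$ be unfrozen. As $L$ is bijective on $\Ext^1$ and injective on isomorphism classes, the exchange triangle of $T'$ at $i$ lifts to a conflation $T_i\to E\to T_i^*$ with $E\in\add(T/T_i)$. We have $\Ext^1(T_i^*,T/T_i)=0$, so $T_i\to E$ is a left $\add(T/T_i)$-approximation. It is minimal because $L$ reflects isomorphisms. So the mutation of $T$ at $i$ exists in $\ch$, and $L$ takes it to the mutation of $T'$ at $i$.

By induction, $L$ identifies the reachable indecomposable objects of $\ch$ with the indecomposable summands of the objects $T'$. The map $CC$ takes the latter bijectively to the variables obtained from the initial seed of $Q$ by mutations at unfrozen vertices. These are the cluster variables of $(Q,F)$.
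\end{proof}

\end{document}
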